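\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Ramsey numbers of separable graphs versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph $G$ on $n$ vertices is $s$-good if
$r(G,K_s)=(s-1)(n-1)+1$. Nikiforov and Rousseau used the regularity lemma
to show that a large graph of maximum degree $\Delta$ is $s$-good if a small
set of vertices separates it into pieces of order at most $\eta n$, where
$\eta>0$ depends on $s$ and $\Delta$. We determine the best value of $\eta$
up to a polylogarithmic factor, showing that it is $\Delta^{-(s-2)+o(1)}$.
The separating set may have size $\Delta^{-O(s)}n$, which is optimal up to the
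constant in the exponent. Our proof applies with any graph in place of $K_s$
and gives polynomial bounds in the bandwidth theorem of Allen, Brightwell and
Skokan.
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $r(G,H)$ is the least $N$ for which it is impossible
to color the edges of $K_N$ red and blue without creating a red $G$ or a blue
$H$. Write $\sigma(H)$ for the minimum size of a class in a proper coloring
of $H$ with $\chi(H)$ colors. If $G$ is connected and has $n\ge\sigma(H)$
vertices, then
\[
r(G,H)\ge(\chi(H)-1)(n-1)+\sigma(H).
\]
This inequality of Burr \cite{B81} is witnessed by $\chi(H)-1$ red cliques of
order $n-1$ and one of order $\sigma(H)-1$, with all other edges blue. The
graph $G$ is called \emph{$H$-good} when equality holds, and \emph{$s$-good}
when it is $K_s$-good.

Chv\'atal \cite{C77} proved that trees are $s$-good, and Burr and Erd\H{o}s
\cite{BE83} conjectured that so are all large connected graphs of bounded
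degree. Brandt \cite{B96} found that expanders of large constant degree are
counterexamples. Two general theorems show that goodness is restored when
$G$ can be cut apart cheaply. To state them, call $S\subset V(G)$ a
\emph{$(t,c)$-separator} if $|S|\le t$ and no component of $G-S$ has more than
$c$ vertices.

The first theorem is due to Nikiforov and Rousseau \cite{NR09}. It implies
that for all $s$, $\Delta$ and $0<\gamma<1$ there is $\eta>0$ such that every
large connected graph with $n$ vertices, maximum degree at most $\Delta$ and
an $(n^{1-\gamma},\eta n)$-separator is $s$-good. In fact they only need
bounded degeneracy. The second is due to Allen, Brightwell and Skokan
\cite{ABS13}. Say that $G$ has \emph{bandwidth} at most $b$ if its vertices
can be listed so that the ends of each edge are at most $b$ places apart. They
showed that for all $H$ and $\Delta$ there is $\beta>0$ such that every large
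connected graph with $n$ vertices, maximum degree at most $\Delta$ and
bandwidth at most $\beta n$ is $H$-good.

These theorems leave open how large $\eta$ and $\beta$ may be, that is, how
much expansion a good graph can tolerate. The proof in \cite{NR09} relies on
the regularity lemma. Fox, He and Wigderson \cite{FHW23} removed that lemma in
the special case of books, but we know of no earlier bound on $\eta$ or
$\beta$ which is polynomial in $\Delta$. We prove such bounds for every $H$.

\begin{theorem}\label{thm:main}
Let $H$ be a graph with $h$ vertices and at least one edge, and let
$\Delta\ge2$. Let $G$ be a connected graph with $n$ vertices and maximum
degree at most $\Delta$. If $G$ has a $(t,c)$-separator with
\[
t\le\frac{n}{(400h\Delta)^{11h}}
\qquad\text{and}\qquad
c\le\frac{n}{(100h)^{h}\,\Delta^{h-2}},
\]
then $G$ is $H$-good.
\end{theorem}

For cliques, the power of $\Delta$ in the bound on $c$ cannot be improved.

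\begin{theorem}\label{thm:lower}
For every $s\ge3$ there is a constant $C_s$ with the following property. If
$\Delta\ge C_s$ and $n$ is large in terms of $s$ and $\Delta$, then there is a
graph of maximum degree at most $\Delta$ which is not $s$-good and is obtained
from a path on $n$ vertices by adding edges among its first $b$ vertices,
where
\[
b\le C_s\frac{(\log\Delta)^{3s-6}}{\Delta^{s-2}}\,n .
\]
\end{theorem}

Let $\eta_s(\Delta)$ be the supremum of the values $\eta$ for which the above
statement of Nikiforov and Rousseau holds. The graph in
Theorem~\ref{thm:lower} has a $(1+n/c,\max\{b,c\})$-separator for each integer
$c\ge1$. Taking $c$ to be a small constant multiple of $n$, we obtain the
following corollary, whatever the value of $\gamma$.

\begin{corollary}\label{cor:eta}
For every fixed $s\ge3$,
\[
\Omega\left(\frac1{\Delta^{s-2}}\right)\le\eta_s(\Delta)\le
O\left(\frac{(\log\Delta)^{3s-6}}{\Delta^{s-2}}\right).
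\]
\end{corollary}

The same graph has bandwidth less than $b$ and a $(b+n/c,c)$-separator for
each integer $c\ge1$. So, when $H=K_s$, the bound on $t$ in
Theorem~\ref{thm:main} and the bound in the next corollary are both best
possible up to an absolute constant in the exponent of $\Delta$.

\begin{corollary}\label{cor:tw}
Let $H$ and $\Delta$ be as in Theorem~\ref{thm:main}. A connected graph with
$n$ vertices and maximum degree at most $\Delta$ is $H$-good if its treewidth,
or its bandwidth, is at most $(400h\Delta)^{-12h}n-1$.
\end{corollary}

For triangles, a separate argument gives much smaller constants.

\begin{theorem}\label{thm:triangle}
A connected graph with $n$ vertices, maximum degree at most $\Delta$ and
bandwidth at most $b$ is $3$-good whenever $n\ge64b\Delta^2$.
\end{theorem}

The upper bounds follow a common plan. We cover almost all vertices of a
coloring with no blue $H$ by sets which are almost entirely red. Two of these
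sets are linked if they contain a pair of subsets, possibly far smaller, with
few blue edges between them. The pieces of $G$ are placed inside the sets and
only the vertices near the separator pass through the links. The size of the
pieces is therefore limited by the size of the sets and not by the size of
the links, which is why the exponent in Corollary~\ref{cor:eta} is exact. If
no linked family of sets is large enough to hold $G$, then the coloring is
close to Burr's and we finish with a packing argument.

Several of these steps have precedents. Allen, Brightwell and Skokan
\cite{ABS13} join red cliques by red complete bipartite graphs and argue by
stability. Conlon, Fox, Lee and Sudakov \cite{CFLS16} greedily remove red
cliques, or blue clique-free sets, in order to bound blue degrees in what
remains, and embed a graph piece by piece into the removed sets. The greedy
embedding into pairs which are dense on all large subsets is that of Graham,
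R\"odl and Ruci\'nski \cite{GRR00}, and the packing argument is that of Sauer
and Spencer \cite{SS78}. Theorem~\ref{thm:lower} combines the method of random
graphs and blow-ups from \cite{B96,GRR00} with Brada\v{c}'s recent lower bound
for off-diagonal Ramsey numbers \cite{Br26}.

Section~\ref{sec:triangle} treats triangles, where the plan is easiest to see,
and Section~\ref{sec:general} proves Theorem~\ref{thm:main}. We prove
Theorem~\ref{thm:lower} in Section~\ref{sec:lower} and Corollary~\ref{cor:tw}
in Section~\ref{sec:minors}. The last section records what remains open.
Logarithms are natural. The \emph{blue density} between disjoint nonempty sets
$A$ and $A'$ is the proportion of blue edges in $A\times A'$. The constants
have been chosen for convenience.

\section{Triangle versus small bandwidth}\label{sec:triangle}

Let $G$ be as in Theorem~\ref{thm:triangle}, with its vertices listed in an
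order witnessing the bandwidth. Fix a coloring of $K_N$, where $N=2n-1$, in
which no triangle is blue. Our task is to find a red $G$.

\subsection{Decomposing the coloring}

Put $L=16b\Delta$. Let $\mathcal K$ be a maximal family of disjoint red
cliques of order $L$ and let $W$ be the set of vertices which they do not
cover. Blue neighborhoods are red cliques, so every vertex has fewer than $L$
blue neighbors in $W$.

\subsection{Linking the cliques}

A vertex is \emph{heavy} to $K\in\mathcal K$ if it has at least $2b$ blue
neighbors in $K$. Distinct cliques $K,K'\in\mathcal K$ are \emph{linked} if
\begin{itemize}
\item[(a)] some vertex is heavy to both, or
\item[(b)] one of them contains $2b$ vertices which are not heavy to the
other.
\end{itemize}

\begin{proposition}\label{prop:links}
\begin{itemize}
\item[(i)] Among any three cliques in $\mathcal K$, some two are linked.
\item[(ii)] If $Q_1,\dots,Q_r\in\mathcal K$ are distinct and consecutive ones
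are linked, then their union contains a red copy of the graph spanned by the
first $\min\{n,rL\}$ vertices of $G$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $K$ is linked to neither $K'$ nor $K''$, then fewer than $4b<L$
vertices of $K$ fail to be heavy to both. So $K'$ and $K''$ satisfy (a).

(ii) Cut the list of vertices into intervals $I_1,I_2,\dots$ of length $L$,
allowing the last to be shorter. We map $I_j$ into $Q_j$. Every edge between
different intervals joins, for some $j$, the set $P_j$ of the last $b$
vertices of $I_j$ to the set $P'_j$ of the first $b$ vertices of $I_{j+1}$
(or all of $I_{j+1}$, if it is shorter). These sets are pairwise disjoint, and
we embed the pairs $(P_j,P'_j)$ in turn. When we reach a pair, at most $b$
vertices of each clique are in use.

If $Q_j$ and $Q_{j+1}$ satisfy (a), one red clique meets each of them in at
least $2b$ vertices, and we embed $P_j\cup P'_j$ there. If they satisfy (b),
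say with the $2b$ vertices in $Q_j$, we place $P_j$ on unused vertices among
these and then embed $P'_j$ greedily. For each vertex of $P'_j$, fewer than
$2b\Delta+2b\le L$ places in $Q_{j+1}$ are either used or joined in blue to
the image of a neighbor. The other direction is symmetric. Finally, the
remaining vertices of $I_j$ are placed anywhere in the rest of $Q_j$.
\end{proof}

\subsection{Embedding the graph}

Consider the graph on $\mathcal K$ whose edges are the linked pairs. Suppose
first that it is connected, or that $\mathcal K$ is empty. A longest path then
covers $\mathcal K$. Indeed, a clique off the path is linked to neither end,
so Proposition~\ref{prop:links}(i) shows that the ends coincide or are linked,
and connectivity then gives a longer path. By
Proposition~\ref{prop:links}(ii), we can embed the first $\min\{n,N-|W|\}$
vertices of $G$ outside $W$. If any vertices are left, their number is
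$|W|-(n-1)\le|W|-\Delta L$. The embedded neighbors of each of them exclude
fewer than $\Delta L$ places in $W$, so we may embed them greedily in $W$.

Otherwise, $\mathcal K$ splits into nonempty families $\mathcal K_1$ and
$\mathcal K_2$ with no links between them. Let $V_i$ be the set of vertices
which are heavy to no clique of $\mathcal K_i$. Since (a) fails for all pairs
across the split, $V_1\cup V_2$ contains every vertex, and we may assume that
$|V_1|\ge n$. Since (b) fails as well, each clique of $\mathcal K_2$ has fewer
than $2b$ vertices in $V_1$. Hence a vertex of $V_1$ has fewer than $2b$ blue
neighbors in $V_1\cap K$ for every $K\in\mathcal K$, and its blue degree in
$V_1$ is less than
\[
2b\cdot\frac NL+L\le\frac n{4\Delta}+16b\Delta\le\frac n{2\Delta}.
\]
The theorem of Sauer and Spencer \cite{SS78} says that two $n$-vertex graphs
whose maximum degrees satisfy $2\Delta_1\Delta_2<n$ have edge-disjoint copies
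in $K_n$. Applied to $G$ and the blue graph on $n$ vertices of $V_1$, it gives
a red $G$. This proves Theorem~\ref{thm:triangle}.

\section{General case}\label{sec:general}

We now prove Theorem~\ref{thm:main}. Write $k=\chi(H)-1$ and
$\sigma=\sigma(H)$, so that $1\le k\le h-1$ and $(k+1)\sigma\le h$. Put
\[
\varepsilon=\frac1{100h\Delta},\qquad \delta=\frac\varepsilon4,\qquad
\lambda=\delta^{3h}.
\]
Let $S$ be the given separator and call the components of $G-S$
\emph{pieces}. Then $|S|\le\delta^{11h}n$ and each piece has at most
$\varepsilon^{h-2}n/(100h)^2$ vertices. As $G$ is connected, $S$ is not empty,
and so $n\ge\delta^{-11h}$. Fix a coloring of $K_N$, where
$N=k(n-1)+\sigma\le hn$, with no blue $H$. We must again find a red $G$.

\subsection{Decomposing the coloring}

A nonempty set $K$ is \emph{sparse} if each of its vertices has at most
$\varepsilon|K|$ blue neighbors in $K$.

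\begin{lemma}\label{lem:sparse}
Every nonempty set $A$ has a sparse subset of size at least
$\varepsilon^{h-2}|A|$.
\end{lemma}

\begin{proof}
While the current set is not sparse, replace it by a blue neighborhood, within
that set, which keeps more than an $\varepsilon$ proportion of it. After $h-2$
replacements the set would contain no blue edge, because there is no blue
$K_h$.
\end{proof}

Let $R$ be the set of all $N$ vertices. As long as $|R|>\varepsilon n$, remove
from $R$ a sparse set of size at least $\varepsilon^{h-2}|R|$. The removed
sets are called \emph{tiles}, and a tile is \emph{large} if $|R|\ge n/10$ just
before its removal. From now on, $R$ denotes the final remainder. The
following properties are immediate.

\begin{proposition}\label{prop:tiles}
\begin{itemize}
\item[(i)] We have $|R|\le\varepsilon n$. Each tile has at least
$\varepsilon^{h-1}n$ vertices, and there are at most $\delta^{-h}$ tiles.
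\item[(ii)] Each large tile has at least $\varepsilon^{h-2}n/10$ vertices, and
the large tiles cover all but fewer than $n/10$ vertices.
\end{itemize}
\end{proposition}

\subsection{Linking the tiles}

Distinct tiles $K$ and $K'$ are \emph{linked} if there are $A\subset K$ and
$A'\subset K'$, each of size at least $\lambda n$, with blue density at most
$\delta$ between them. The \emph{link graph} has the tiles as vertices and the
linked pairs as edges. Tiles which are not linked supply blue subgraphs.

\begin{lemma}\label{lem:blue}
Let $Q_1,\dots,Q_j$ be distinct tiles, no two of them linked, and let
$C_i\subset Q_i$ satisfy $|C_i|\ge\delta^h|Q_i|$. If $h_1,\dots,h_j$ are
positive integers with sum at most $h$, then there is a blue complete
$j$-partite graph whose $i$-th part consists of $h_i$ vertices of $C_i$.
\end{lemma}

\begin{proof}
We select the vertices one at a time. On selecting $v\in C_i$, we replace each
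$C_l$ with $l\ne i$ by the set of blue neighbors of $v$ in $C_l$, and we
insist that this keeps more than a $\delta$ proportion of $C_l$. Before each
selection, every set therefore has size at least
\[
\delta^{h-1}\cdot\delta^h\cdot\varepsilon^{h-1}n\ge\delta^{3h-2}n\ge2h\lambda n.
\]
For each $l\neq i$, fewer than $\lambda n$ vertices of $C_i$ have at most
$\delta|C_l|$ blue neighbors in $C_l$, as otherwise $Q_i$ and $Q_l$ would be
linked. Fewer than $h\le h\lambda n$ vertices have been selected already. So a
suitable $v$ always exists.
\end{proof}

In particular, the link graph has no independent set of size $k+1$. Hence it
has at most $k$ components, and any two tiles in one component are joined by a
path of length at most $2k-1$.

A link cannot be used as it stands, since the sets $A$ and $A'$ may contain
many blue edges. The next lemma corrects this.

\begin{lemma}\label{lem:bridge}
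If $K$ and $K'$ are linked, then there are $X\subset K$ and $Y\subset K'$,
each of size at least $\delta^{4h}n$, such that every vertex of $X$ has at
most $2\varepsilon|X|$ blue neighbors in $X$ and every vertex of $X\cup Y$ has
at most $2\varepsilon|Y|$ blue neighbors in $Y$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ witness the link. By repeated use of Lemma~\ref{lem:sparse},
we can cover at least half of $A$, and at least half of $A'$, by disjoint
sparse subsets of size at least $\varepsilon^{h-2}\lambda n/2$. The blue
density between the two covered sets is at most $4\delta=\varepsilon$. So some
two of the sparse sets, $X_0\subset A$ and $Y\subset A'$, have blue density at
most $\varepsilon$. Let $X$ consist of the vertices of $X_0$ with at most
$2\varepsilon|Y|$ blue neighbors in $Y$. Then $|X|\ge|X_0|/2$, and the
required bounds follow.
\end{proof}

For each linked pair we fix one such $(X,Y)$ and call it a \emph{bridge}, with
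\emph{first side} $X$ and \emph{second side} $Y$.

\subsection{Embedding in a large component}

\begin{proposition}\label{prop:embed}
If the large tiles in some component of the link graph together contain at
least $(1+\frac1{10h})n$ vertices, then there is a red $G$.
\end{proposition}

\begin{proof}
We first distribute the pieces among the large tiles of this component, one at
a time, so that the total order of the pieces given to a tile $K$ is at most
$(1-\frac1{50h})|K|$. Every piece has at most $|K|/(100h)$ vertices, by
Proposition~\ref{prop:tiles}(ii). If some piece could not be placed, the
pieces already placed would therefore have total order more than
$(1-\frac3{100h})(1+\frac1{10h})n>n$, which is impossible.

Next we give each vertex of $G$ a \emph{target}, which is a tile or a side of
a bridge. Fix a tile $Q_0$ in the component and make it the target of all
vertices of $S$. Let $P$ be a piece and let $Q_0,Q_1,\dots,Q_\ell$ be a
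shortest path in the link graph from $Q_0$ to the tile given to $P$. Thus
$\ell\le2k-1$. The target of a vertex of $P$ at distance $j$ from $S$ in $G$
is
\begin{itemize}
\item the side in $Q_{i-1}$ of the bridge between $Q_{i-1}$ and $Q_i$, if
$j=3i-2$ with $1\le i\le\ell$;
\item the side in $Q_i$ of the same bridge, if $j=3i-1$ with $1\le i\le\ell$;
\item the tile $Q_i$, if $j=3i$ with $1\le i<\ell$;
\item the tile $Q_\ell$, if $j\ge3\ell$.
\end{itemize}
Adjacent vertices outside $S$ lie in the same piece, and their distances from
$S$ differ by at most one. This has two consequences. If two adjacent vertices
are both sent to sides of bridges, then these belong to the same bridge. If a
vertex is sent to a tile $K$, then the targets of all its neighbors are
contained in $K$.

Let $Z$ be the set of vertices of $G$ at distance less than $6h$ from $S$.
Then
\[
|Z|\le\Delta^{6h}|S|\le\delta^{5h}n.
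\]
The target of any vertex outside $Z$ is the tile given to its piece.

We embed each vertex in its target greedily, beginning with the vertices sent
to first sides, continuing with those sent to second sides and ending with
those sent to tiles. Suppose that $v$ is sent to a side $T$ of a bridge. Its
embedded neighbors were sent to $T$ or, if $T$ is a second side, possibly to
the first side of the same bridge. By Lemma~\ref{lem:bridge}, their images are
joined in blue to at most $2\Delta\varepsilon|T|<|T|/2$ vertices of $T$. At
most $|Z|<|T|/2$ vertices have been used so far, so $v$ can be embedded.

Suppose instead that $v$ is sent to a tile $K$. Its embedded neighbors all
have their images in $K$, so they exclude at most
$\Delta\varepsilon|K|=|K|/(100h)$ vertices of $K$. The number of used vertices
in $K$ is at most $(1-\frac1{50h})|K|+|Z|$, and $|Z|<|K|/(100h)$ by
Proposition~\ref{prop:tiles}(i). Again there is a place for $v$.
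\end{proof}

\subsection{Recovering the extremal structure}

We may now assume that Proposition~\ref{prop:embed} applies to no component.
The large tiles cover more than $k(n-1)-n/10$ vertices, while those in any
$k-1$ or fewer components cover at most $(k-1)n+n/10$. The difference exceeds
$3n/4$. It follows that there are exactly $k$ components, and that the unions
$U_1,\dots,U_k$ of their tiles satisfy
\[
3n/4\le|U_i|\le2n.
\]
For a set $T$ of vertices, let $p_i(T)$ be the proportion of vertices in $U_i$
which are joined in blue to every vertex of $T$.

\begin{lemma}\label{lem:common}
There is no set $T$ of $\sigma$ vertices with $p_i(T)\ge\delta^h$ for all $i$.
\end{lemma}

\begin{proof}
Given such a set, choose for each $i$ a tile $Q_i\subset U_i$ in which the
common blue neighbors of $T$ form a set $C_i$ of size at least
$\delta^h|Q_i|$. No two of these tiles are linked. Map a color class of $H$ of
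size $\sigma$ to $T$, and use Lemma~\ref{lem:blue} to embed the other $k$
classes in $C_1,\dots,C_k$. This gives a blue $H$.
\end{proof}

A vertex is \emph{light} to $U_i$ if it has at most $\delta|U_i|$ blue
neighbors there. Let $M$ be the set of vertices which lie in some $U_j$ and
are light to some $U_i$ with $i\ne j$. Let $E$ be the set of vertices which
are light to no $U_i$. Let $E_0\subset E$ consist of the vertices with more
than $(1-\frac1{2h})|U_i|$ blue neighbors in $U_i$ for every $i$.

\begin{proposition}\label{prop:exceptional}
We have $|M|\le\delta n$, $|E|\le\delta^{-h}$ and $|E_0|\le\sigma-1$.
\end{proposition}

\begin{proof}
Suppose that a tile $K\subset U_j$ contains a set $A$ of at least $\lambda n$
vertices light to $U_i$, where $i\ne j$. The blue density between $A$ and
$U_i$ is at most $\delta$, so the same holds between $A$ and some tile in
$U_i$. This tile is linked to $K$, a contradiction. Summing over $K$ and $i$
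gives $|M|\le h\delta^{-h}\lambda n\le\delta n$.

Next, suppose that $x=\delta^k|E|$ is at least $2\sigma$. Choose $u_i\in U_i$
independently and uniformly at random, and let $\xi$ count the vertices of $E$
joined in blue to all of $u_1,\dots,u_k$. Then $\mathbb E\xi\ge x$, and
convexity gives
\[
\sum_{T\subset E,\,|T|=\sigma}\ \prod_{i=1}^kp_i(T)
=\mathbb E\binom\xi\sigma\ge\frac{(x/2)^\sigma}{\sigma!}
\ge\left(\frac{\delta^k}2\right)^{\sigma}\binom{|E|}\sigma .
\]
Some $T$ thus has $\prod_ip_i(T)\ge\delta^{(k+1)\sigma}\ge\delta^h$, contrary
to Lemma~\ref{lem:common}. Hence $|E|<2\sigma\delta^{-k}\le\delta^{-h}$.

Finally, a set $T$ of $\sigma$ vertices of $E_0$ would have $p_i(T)\ge1/2$ for
all $i$, again contrary to Lemma~\ref{lem:common}.
\end{proof}

We partition the vertices outside $E_0$ into sets $V_1,\dots,V_k$. A vertex
outside $E$ goes to a set $V_i$ such that it is light to $U_i$. A vertex of
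$E\setminus E_0$ goes to a set $V_i$ such that it has at most
$(1-\frac1{2h})|U_i|$ blue neighbors in $U_i$. At least $k(n-1)+1$ vertices
are distributed, so some $V_i$ has at least $n$ vertices. Write $V=V_i$ and
$U=U_i$. By construction,
\[
V\setminus U\subset R\cup M\cup E
\qquad\text{and}\qquad
U\setminus V\subset M\cup E,
\]
and $|M\cup E|\le2\delta n$. We deduce the following property.

\begin{quote}
\textbf{Degree condition.} Each vertex of $V\setminus E$ has at most
$2\delta n+\varepsilon n+2\delta n=2\varepsilon n$ blue neighbors in $V$. Each
vertex of $V\cap E$ has at least $|U|/(2h)-2\delta n\ge n/(4h)$ red neighbors
in $V\setminus E$.
\end{quote}

\subsection{Packing the graph}

It remains to embed $G$ in $V$. Choose $|V\cap E|$ vertices of $G$ at pairwise
distance at least $3$ and call them \emph{centers}. This can be done greedily,
since $n\ge(\Delta^2+1)|E|$. Let $F$ consist of the centers and their
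neighbors, so that $|F|\le(\Delta+1)|E|\le\delta n$.

Map the centers bijectively to $V\cap E$ and embed the rest of $F$ greedily in
$V\setminus E$. Each of these further vertices is adjacent to exactly one
center, whose image offers at least $n/(4h)$ places. Its other neighbors
exclude at most $2\Delta\varepsilon n=n/(50h)$ of these, and at most
$\delta n$ are in use. We therefore obtain a red copy of $G[F]$.

Add isolated vertices to $G$ until it has $|V|$ vertices. Among the bijections
$f\colon V(G)\to V$ which extend the embedding of $F$, take one which sends
the fewest edges to blue edges. Suppose that some edge is sent to a blue edge.
It has an end $u\notin F$. Neither $u$ nor any neighbor of $u$ is a center, so
all their images lie in $V\setminus E$. We look for a vertex $u'\notin F$,
distinct from $u$ and not adjacent to it, such that
\begin{itemize}
\item[(a)] $f(u')$ is not joined in blue to $f(w)$ for any neighbor $w$ of
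$u$, and
\item[(b)] $f(u)$ is not joined in blue to $f(w')$ for any neighbor $w'$ of
$u'$.
\end{itemize}
By the degree condition, each of (a) and (b) fails for at most
$2\Delta\varepsilon n$ vertices $u'$. Since
$|F|+\Delta+1+4\Delta\varepsilon n<n$, a suitable $u'$ exists. Exchanging
$f(u)$ and $f(u')$ makes every edge at $u$ or $u'$ red and affects no other
edge, contradicting the choice of $f$. So $f$ gives a red $G$, and
Theorem~\ref{thm:main} is proved.

\section{Large pieces and the failure of goodness}\label{sec:lower}

We use the following theorem of Brada\v{c} \cite{Br26}. The cases $s=3$ and
$s=4$ were known earlier, by work of Erd\H{o}s \cite{E61} and of Mattheus and
Verstra\"ete \cite{MV24}.

\begin{theorem}\label{thm:bradac}
For every $s\ge3$ there is $c_s>0$ such that
$r(K_s,K_t)\ge c_st^{s-1}/(\log t)^{2s-4}$ for all sufficiently large $t$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
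Put
\[
t=\left\lfloor\frac\Delta{100s\log\Delta}\right\rfloor,\qquad
d=20st\log t,\qquad m=r(K_s,K_t)-1.
\]
Then $4d+2\le\Delta$, and $m+1\le\binom{s+t-2}{s-1}\le t^{s-1}$. Fix a
$K_s$-free graph $J$ on $m$ vertices with no independent set of size $t$. Let
$q=\lceil(s-1)n/m\rceil$ and $b=2tq$. For $n\ge m$,
Theorem~\ref{thm:bradac} gives
\[
\frac bn\le\frac{2st}m=O\left(\frac{(\log\Delta)^{3s-6}}{\Delta^{s-2}}\right).
\]
In particular, $b\le n$ when $\Delta$ is large.

Call a map $\phi$ from a set of size $b$ to $V(J)$ \emph{balanced} if no
vertex has more than $q$ preimages. We claim that such a map sends at least
$b^2/(4t)$ pairs to edges of $J$. Join two elements if their images are equal
or adjacent. The resulting graph has independence number less than $t$, so by
Tur\'an's theorem it has at least $\frac b2(\frac bt-1)$ edges. At most
$\frac b2(q-1)$ of these join elements with equal images, and the claim
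follows.

Now let $\Gamma$ be the binomial random graph on $2b$ vertices with edge
probability $d/(2b)$. There are at most $(m+1)^{2b}$ ways to choose $b$ of its
vertices together with a balanced map on them. For each choice, the
probability that no edge of $\Gamma$ is sent to an edge of $J$ is at most
\[
\exp\left(-\frac d{2b}\cdot\frac{b^2}{4t}\right)\le(m+1)^{-5b/2}.
\]
So with probability more than $1/2$ this happens for no choice. By Markov's
inequality, $\Gamma$ also has fewer than $2db$ edges with probability more
than $1/2$. Fix $\Gamma$ with both properties. At least $b$ of its vertices
have degree at most $4d$, and we let $G_0$ be the subgraph induced by $b$ such
vertices. Every balanced map on $V(G_0)$ sends some edge of $G_0$ to an edge
of $J$.

Form $G$ by placing $G_0$ on the first $b$ vertices of a path with $n$
vertices. Its maximum degree is at most $4d+2\le\Delta$. Replace each vertex
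of $J$ by a set of $q$ vertices, color blue the pairs lying over edges of $J$,
and color all other pairs red. This coloring has at least $(s-1)n$ vertices
and no blue $K_s$. A red $G_0$ would give a balanced map which sends no edge
of $G_0$ to an edge of $J$. Hence $r(G,K_s)>(s-1)n$, and $G$ is not $s$-good.
\end{proof}

\section{Treewidth, bandwidth and forbidden minors}\label{sec:minors}

To deduce Corollary~\ref{cor:tw}, we use a standard way of cutting a tree
decomposition.

\begin{lemma}\label{lem:tw}
For every $c>0$, an $n$-vertex graph of treewidth at most $w$ has a
$((w+1)n/c,c)$-separator.
\end{lemma}

\begin{proof}
Root a tree decomposition of width at most $w$. For a node $x$, let $D_x$ be
the set of undeleted vertices in the bags at or below $x$. While more than $c$
vertices are undeleted, choose a lowest node $x$ with $|D_x|>c$, add its bag
to the separator and delete $D_x$. The vertices of $D_x$ outside the bag have
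no undeleted neighbors outside $D_x$. Each component which they span lies in
$D_y$ for a child $y$ of $x$, and so has at most $c$ vertices. There are at
most $n/c$ rounds, and each adds at most $w+1$ vertices to the separator.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
Treewidth is at most bandwidth, so we may assume that the treewidth $w$
satisfies $w+1\le\delta^{12h}n$, where $\delta=1/(400h\Delta)$.
Lemma~\ref{lem:tw} with $c=\delta^hn$ gives a
$(\delta^{11h}n,\delta^hn)$-separator, and Theorem~\ref{thm:main} applies.
\end{proof}

Because the dependence on $\Delta$ is polynomial, the degree may grow like a
power of $n$. Alon, Seymour and Thomas \cite{AST90} proved that an $n$-vertex
graph with no $K_r$-minor has treewidth at most $r^{3/2}n^{1/2}$. Together
with Corollary~\ref{cor:tw}, this gives the following.

\begin{corollary}
Let $H$ be a graph with $h$ vertices and at least one edge, and let $r\ge1$.
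For sufficiently large $n$, every connected $n$-vertex graph with no
$K_r$-minor and maximum degree at most $n^{1/(25h)}$ is $H$-good.
\end{corollary}

When $H$ is a clique, no degree restriction is needed \cite{CFLS16}. For
general $H$ some restriction is necessary, since large stars are not
$K_{2,2}$-good \cite{BEFRS89}.

\section{Concluding remarks}

We have found the exact exponent for the order of the pieces, but not for the
size of the separator or for the bandwidth. For triangles,
Theorems~\ref{thm:lower} and~\ref{thm:triangle} show that the largest
bandwidth which guarantees goodness lies between $\Omega(n/\Delta^2)$ and
$n/\Delta^{1-o(1)}$. We do not know which of these is closer to the truth. It
would also be of interest to remove the logarithmic gap in
Corollary~\ref{cor:eta}.

For graphs $H$ other than cliques, the exponent $h-2$ in
Theorem~\ref{thm:main} need not be optimal. It comes from
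Lemma~\ref{lem:sparse}, which uses only the absence of a blue $K_h$. A better
bound on the size of sparse subsets in $H$-free graphs would translate
directly into a better bound on the order of the pieces.

Finally, the theorem of Nikiforov and Rousseau holds for graphs of bounded
degeneracy, whereas our argument uses the maximum degree both to route
vertices across bridges and in the final packing. We leave open whether their
theorem holds for $d$-degenerate graphs with $\eta=d^{-(s-2)+o(1)}$. By
Theorem~\ref{thm:lower}, this would be best possible.

\end{document}
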